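\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Hmod}{\mathcal{H}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}

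\begin{document}

\title[Quantum rigidity of non-branching spaces]
{Two-basepoint modules\\ and the quantum rigidity of non-branching metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a singular space with a lower curvature bound have quantum isometries? Compact connected
Riemannian manifolds have none, by a theorem of Chirvasitu and Goswami, whereas some metric trees
do. We prove that on a geodesic space quantum isometries require branching geodesics: every tracial
quantum isometric embedding of a geodesic space into a complete separable non-branching space is
commutative. The proof carries Marashdeh's capture of a third point by two basepoints from finite
graphs to spectral measures. In particular, the quantum isometry group of a compact Alexandrov
space, $\RCD(K,N)$ space or Ricci limit space is its classical isometry group. The same mechanism
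has two further applications. A compact non-branching geodesic space with a probability measure of
full support is determined by its distance statistics along planar graphs, which strengthens
Gromov's reconstruction theorem for these spaces. And the unit distance graph of $\R^n$ has no
quantum symmetry for $n\ge2$, which settles a case left open by Voigt.
\end{abstract}

\maketitle

\section{Introduction}

The quantum isometry group of a finite metric space was introduced by Banica \cite{Ban05} as a
quantum subgroup of Wang's quantum permutation group $S_n^+$ \cite{Wang98}, and Goswami
\cite{Gos15} defined isometric actions of compact quantum groups on arbitrary compact metric spaces.
Call a compact metric space \emph{quantum rigid} if every compact quantum group acting on it
faithfully and isometrically is an ordinary group. Connectedness is not enough for this. Huang
\cite{Hua13} let $S_n^+$ act faithfully on $n$ unit intervals glued at an endpoint, and that action
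is isometric for the path metric.

For manifolds the situation is the opposite. Goswami and Joardar \cite{GJ18} proved that a compact
connected Riemannian manifold has no quantum isometries in the sense of the Laplacian, and Goswami
\cite{Gos20} extended this to all smooth actions. For the geodesic distance, quantum rigidity was
proved by Chirvasitu \cite{Chi16} in negative curvature and by Chirvasitu and Goswami \cite{CG20} in
general. Wang \cite[\S7]{Wang13} proposed non-smooth metric spaces as a place to look for genuine
quantum isometry groups. The natural candidates, lying between manifolds and trees, are the singular
spaces of comparison geometry: Alexandrov spaces, limits of manifolds with a lower Ricci bound, and
$\RCD(K,N)$ spaces. To our knowledge it has not been decided whether these are quantum rigid. The
theorems just quoted do not apply to them, and passing to a regular part does not help in general,
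since a Ricci limit space may have no open subset that is a topological manifold \cite{HNW25}.

\subsection*{The two-basepoint module}
Our starting point is the recent work of Marashdeh \cite{Mar26} on circulant graphs of prime order.
He attaches a module to an ordered pair of vertices, says that a third vertex is \emph{captured} if
its point mass lies in that module, and shows that captures can be assembled into the flip of two
tensor legs. This forces commutativity.

In a metric space captures have an evident source. Call $Y$ \emph{non-branching} if for all
$z\ne w$ in $Y$ and all $r\ge0$ there is at most one $v\in Y$ with
\begin{equation}\label{eq:nb}
d(w,v)=r,\qquad d(z,v)=d(z,w)+r .
\end{equation}
If $b$ is a midpoint of $a$ and $c$ in such a space, then each of $a,c$ is determined by its
distances to the other two points. We show that these two captures are all that is needed.

No group is involved at first. A \emph{quantum isometric embedding} of $X$ into $Y$ assigns to each
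$a\in X$ a projection-valued measure $E_a$ on $Y$, thought of as the position of the image of $a$,
in such a way that
\begin{equation}\label{eq:qie}
E_a(S)E_b(T)=0\quad\text{whenever no pair in $S\times T$ is at distance $d(a,b)$.}
\end{equation}
It is \emph{tracial} if its projections lie in a von Neumann algebra with a faithful normal tracial
state. The \emph{two-basepoint module} $\Hmod(a,b)$ is then the closed span of the products
$E_a(S)E_b(T)$ in the $L^2$-space of the trace.

\subsection*{Main results}
The first theorem needs no compactness, no dimension bound and no reference measure.

\begin{theoremletter}[$=$ Theorem~\ref{thm:embedding}]\label{thm:A}
Let $X$ be a geodesic metric space and let $Y$ be a complete separable non-branching metric space.
All projections of a tracial quantum isometric embedding of $X$ into $Y$ commute.
\end{theoremletter}

An isometric action of a compact quantum group is an instance of such an embedding.

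\begin{theoremletter}[$=$ Theorem~\ref{thm:group}]\label{thm:B}
Every compact non-branching geodesic space $X$ is quantum rigid. Its quantum isometry group
therefore exists and equals $\Iso(X)$.
\end{theoremletter}

This answers the question above, both for the metric notion of quantum isometry and for the notion
defined by the Laplacian.

\begin{corollaryletter}[$=$ Corollaries~\ref{cor:curvature} and \ref{cor:heat}]\label{cor:C}
Compact Alexandrov spaces with curvature bounded below, compact $\RCD(K,N)$ spaces with $N<\infty$
and compact Ricci limit spaces are quantum rigid. A compact quantum group that acts faithfully on a
compact $\RCD(K,N)$ space, preserving the measure and commuting with the heat flow, is a group of
isometries.
\end{corollaryletter}

The next result is a statement of classical metric geometry. By a \emph{compact metric measure
space} we mean a compact metric space with a Borel probability measure $\mu$ of full support. For a
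finite graph $F$, the \emph{$F$-statistic} of the space is the law of
$(d(x_i,x_j))_{ij\in E(F)}$, where the points $x_i$ are independent with law $\mu$. Gromov's
reconstruction theorem \cite[\S$3\frac12$.5]{Gro99} says that the statistics of all complete graphs
determine the space up to a measure-preserving isometry. Planar graphs do not suffice in general:
by the theorem of Man\v cinska and Roberson \cite{MR20}, they cannot tell quantum isomorphic graphs
apart.

\begin{theoremletter}[$=$ Theorem~\ref{thm:planar}]\label{thm:D}
Let $X$ and $Y$ be compact metric measure spaces with the same $F$-statistic for every planar graph
$F$. If $X$ is geodesic and non-branching, then there is a measure-preserving isometry of $X$ onto
$Y$.
\end{theoremletter}

We have not found this statement in the literature even for closed Riemannian manifolds.

The last result concerns the graph $U_n$ on $\R^n$ in which two points are adjacent when their
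distance is $1$. For $n\ge2$ its automorphisms are the Euclidean isometries, by the theorem of
Beckman and Quarles \cite{BQ53}. Voigt \cite{Voi23} introduced quantum automorphisms of infinite
graphs and left open whether these graphs have quantum symmetry.

\begin{theoremletter}[$=$ Theorem~\ref{thm:unit}]\label{thm:E}
For $n\ge2$ the unit distance graph $U_n$ has no quantum symmetry.
\end{theoremletter}

\subsection*{The role of the hypotheses}
Huang's trees show that non-branching cannot be dropped from Theorem~\ref{thm:B}, and that an upper
curvature bound is no substitute for a lower one. The trace cannot be dropped from
Theorem~\ref{thm:A}, even for $X=\R$ and $Y=\R^3$ (Remark~\ref{rem:huygens}). Theorem~\ref{thm:B}
contains the theorem of \cite{CG20} for closed manifolds. It does not contain their theorem for
manifolds with boundary, where geodesics can branch.

\subsection*{Method}
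The scheme of realization, cascade and assembly comes from \cite{Mar26}, which in turn builds on
Chassaniol \cite{Cha19}. Inserting a partition of unity at a third point is a standard device for
graphs \cite{Sch20}, and geodesics were already used to prove commutation in \cite{Chi16}.

Two features of \cite{Mar26} are missing here. The first is point masses: the measures $E_a$ may be
diffuse, so there are no matrix entries to compute with. We work instead with the joint spectral
measure of left and right multiplication, and a comparison of two $L^2$-norms turns information
about supports into an exact identity (Lemma~\ref{lem:real}). The second is a classical group that
is transitive on each orbital, which in \cite{Mar26} carries the flip from one pair to all others.
Non-branching replaces it, because \eqref{eq:nb} gives uniqueness at every pair at once. For
Theorem~\ref{thm:D} we build the flip explicitly, as a limit of planar Markov kernels. For
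Theorem~\ref{thm:E} captures are used twice, first to show that all distances are preserved and then
to prove commutativity.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:criterion} proves
Theorem~\ref{thm:A}. Section~\ref{sec:groups} treats quantum groups. Sections~\ref{sec:planar} and
\ref{sec:unit} prove Theorems~\ref{thm:D} and \ref{thm:E}; each can be read on its own.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-branching spaces}
A metric space is \emph{geodesic} if any two points are joined by an isometrically embedded
interval. Such a space is usually called non-branching if two geodesics of the same length that
share a nontrivial initial segment coincide. This implies the condition in \eqref{eq:nb}. Indeed, if
$v$ and $v'$ both satisfy \eqref{eq:nb}, then a geodesic from $z$ to $w$, continued to $v$ and to
$v'$, gives two geodesics of the same length with a common initial segment. We quote two facts.
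\begin{enumerate}
\item[(N1)] Alexandrov spaces with curvature bounded below are non-branching \cite{BGP92}.
\item[(N2)] $\RCD(K,N)$ spaces with $N<\infty$ are non-branching (Deng \cite{Den25}). These include
all Gromov--Hausdorff limits of complete connected Riemannian manifolds of bounded dimension with a
uniform lower Ricci bound, equipped with a limit measure.
\end{enumerate}
Reference measures are always assumed to have full support.

\subsection{Joint spectral measures}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, regarded as a subspace
of $L^2(M)$. Let $Y$ be a complete separable metric space, and let $(E_a)_{a\in X}$ be Borel
projection-valued measures on $Y$ with values in $M$. For a bounded Borel function $f$ put
$\pi_a(f)=\int f\,dE_a$.

Left multiplication by $E_a$ and right multiplication by $E_b$ are commuting projection-valued
measures on $L^2(M)$. They have a product \cite[Ch.~5]{BS87}, that is, a projection-valued measure
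$\J_{ab}$ on $Y\times Y$ with
\[
\J_{ab}(S\times T)\,\xi=E_a(S)\,\xi\,E_b(T)\qquad(\xi\in L^2(M)).
\]
Let $\Pi_{ab}=\langle\J_{ab}(\cdot)1,1\rangle$. This is a probability measure, and
$\Pi_{ab}(S\times T)=\|E_a(S)E_b(T)\|_2^2$. For a bounded Borel function $F$ on $Y\times Y$ we write
\[
F[a,b]:=\Bigl(\int F\,d\J_{ab}\Bigr)1\in L^2(M).
\]
Then
\begin{equation}\label{eq:isom}
(f\otimes g)[a,b]=\pi_a(f)\pi_b(g),\qquad \|F[a,b]\|_2^2=\int|F|^2\,d\Pi_{ab}.
\end{equation}

\begin{lemma}\label{lem:support}
Condition \eqref{eq:qie} holds for the pair $(a,b)$ if and only if $\Pi_{ab}$ is concentrated on
$\{(z,w):d(z,w)=d(a,b)\}$.
\end{lemma}

\begin{proof}
Since $\tau$ is faithful, \eqref{eq:qie} says that every Borel rectangle disjoint from this closed
set is $\Pi_{ab}$-null. The complement of the set is a countable union of such rectangles.
\end{proof}

\section{The two-basepoint module and the criterion}\label{sec:criterion}

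In this section $(E_a)_{a\in X}$ is a tracial quantum isometric embedding of a metric space $X$ into
a complete separable metric space $Y$.

\begin{definition}\label{def:capture}
The \emph{two-basepoint module} $\Hmod(a,b)\subseteq L^2(M)$ is the closed span of the products
$\pi_a(f)\pi_b(g)$. It contains every vector $F[a,b]$. A point $c\in X$ is \emph{captured} by
$(a,b)$ if there is a Borel map $\kappa\colon Y\times Y\to Y$ with
\[
\pi_c(f)=(f\circ\kappa)[a,b]\qquad\text{for every bounded Borel function $f$ on $Y$.}
\]
\end{definition}

\begin{lemma}[Realization]\label{lem:real}
Let $a,b,c\in X$. Suppose that for all $z,w\in Y$ with $d(z,w)=d(a,b)$ there is at most one $v\in Y$
with $d(z,v)=d(a,c)$ and $d(v,w)=d(c,b)$. Then $c$ is captured by $(a,b)$.
\end{lemma}

\begin{proof}
Write $\J=\J_{ab}$, $r=d(a,c)$ and $s=d(c,b)$. For a compact set $B\subseteq Y$ consider the closed
set
\[
C_B=\{(z,w):\ d(z,v)=r\text{ and }d(v,w)=s\text{ for some }v\in B\}.
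\]

\emph{Step 1: the vector $E_c(B)$ is supported on $C_B$.} Let $(z,w)\notin C_B$. By compactness
there is $\delta>0$ such that every $v\in B$ satisfies $|d(z,v)-r|>\delta$ or $|d(v,w)-s|>\delta$.
Let $B_1$ be the set of $v\in B$ satisfying the first inequality, and let $B_2=B\setminus B_1$. If
$S$ and $T$ are the open $\delta$-balls about $z$ and $w$, then \eqref{eq:qie} gives
$E_a(S)E_c(B_1)=0$ and $E_c(B_2)E_b(T)=0$. Hence $\J(S\times T)E_c(B)=0$. Countably many such
rectangles cover the complement of $C_B$, so
\begin{equation}\label{eq:step1}
\J(C_B)E_c(B)=E_c(B).
\end{equation}

\emph{Step 2: the map $\kappa$.} The finite measure $\tau\circ E_c$ is inner regular, so there are
compact sets $K_1\subseteq K_2\subseteq\cdots$ with $E_c(K_n)\to1$ in $L^2(M)$. Put
\[
\Omega=\{(z,w):d(z,w)=d(a,b)\}\cap\bigcup_nC_{K_n}.
\]
By \eqref{eq:step1} and Lemma~\ref{lem:support} we have $\J(\Omega)1=1$. For $(z,w)\in\Omega$ let
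$\kappa(z,w)$ be the unique point at distance $r$ from $z$ and $s$ from $w$. It lies in
$\bigcup_nK_n$. For compact $B$, uniqueness gives
\[
\Omega_B:=\{(z,w)\in\Omega:\kappa(z,w)\in B\}=\Omega\cap C_B .
\]
The preimage of a closed set $A$ is therefore $\bigcup_n\Omega_{A\cap K_n}$, so $\kappa$ is Borel.
Extend it by a constant outside $\Omega$.

\emph{Step 3: comparison of norms.} Fix a compact set $B$. By \eqref{eq:step1},
$\J(\Omega)E_c(B)=\J(\Omega_B)E_c(B)$. If $B'$ is compact and disjoint from $B$, then
$\Omega_B\cap C_{B'}=\emptyset$, so \eqref{eq:step1} gives $\J(\Omega_B)E_c(B')=0$. By inner
regularity $\J(\Omega_B)E_c(Y\setminus B)=0$. Thus
\[
\eta:=\J(\Omega_B)1=\J(\Omega_B)E_c(B)=\J(\Omega)E_c(B).
\]
From the first and the last of these expressions,
\[
\|\eta\|_2^2=\langle\eta,1\rangle=\langle E_c(B),\J(\Omega)1\rangle=\tau(E_c(B))=\|E_c(B)\|_2^2 .
\]
So $\eta$ is an orthogonal projection of the vector $E_c(B)$ and has the same norm. It follows that
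$\eta=E_c(B)$, which is the required identity for $f=\chi_B$. Inner regularity of $\tau\circ E_c$
and of $\kappa_*\Pi_{ab}$ extends it to all Borel sets $B$, and uniform approximation by simple
functions extends it to all $f$.
\end{proof}

The next statement is the counterpart of the cascade lemma of \cite{Mar26}. In addition to the
inclusion of modules, it records how the captured point acts on them.

\begin{proposition}[Cascade]\label{prop:cascade}
Suppose that $c$ is captured by $(a,b)$ through $\kappa$, and put
$\Phi_f=\int f\circ\kappa\,d\J_{ab}$. Then $\Hmod(a,c)$ and $\Hmod(c,b)$ are contained in
$\Hmod(a,b)$, and
\[
\xi\,\pi_c(f)=\Phi_f\,\xi\quad\text{for }\xi\in\Hmod(a,c),\qquad
\pi_c(f)\,\xi=\Phi_f\,\xi\quad\text{for }\xi\in\Hmod(c,b).
\]
\end{proposition}

\begin{proof}
Let $L_g$ be left multiplication by $\pi_a(g)$, and let $R_g$ be right multiplication by $\pi_b(g)$.
These operators and the $\Phi_f$ are all integrals with respect to $\J_{ab}$, so they commute.
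Moreover $\Phi_{fk}=\Phi_f\Phi_k$ and $\Phi_k1=\pi_c(k)$.

If $\xi=\pi_a(g)\pi_c(k)$, then $\xi=L_g\Phi_k1\in\Hmod(a,b)$ and
\[
\xi\,\pi_c(f)=\pi_a(g)\pi_c(kf)=L_g\Phi_{kf}1=\Phi_f\,\xi .
\]
If $\xi=\pi_c(k)\pi_b(g)$, then $\xi=R_g\Phi_k1\in\Hmod(a,b)$ and
$\pi_c(f)\,\xi=R_g\Phi_{fk}1=\Phi_f\,\xi$. The general case follows by linearity and continuity.
\end{proof}

\begin{corollary}[Two captures suffice]\label{cor:criterion}
If $c$ is captured by $(a,b)$ and $a$ is captured by $(c,b)$, then $E_a$ and $E_c$ commute.
\end{corollary}

\begin{proof}
The vector $\pi_a(g)$ lies in $\Hmod(a,c)$ by definition, and in $\Hmod(c,b)$ by the second capture.
Both formulas of Proposition~\ref{prop:cascade} apply to it, so
$\pi_a(g)\pi_c(f)=\Phi_f\,\pi_a(g)=\pi_c(f)\pi_a(g)$.
\end{proof}

\begin{theorem}\label{thm:embedding}
If $X$ is geodesic and $Y$ is non-branching, then the measures $E_a$, $a\in X$, commute with one
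another.
\end{theorem}

\begin{proof}
Let $a\ne c$, let $b$ be a midpoint of $a$ and $c$, and put $r=d(a,b)=d(b,c)>0$. If $d(z,w)=r$, a
point $v$ with $d(z,v)=2r$ and $d(v,w)=r$ satisfies \eqref{eq:nb}, so there is at most one. By
Lemma~\ref{lem:real}, $c$ is captured by $(a,b)$. Exchanging $a$ and $c$ shows that $a$ is captured
by $(c,b)$. Now apply Corollary~\ref{cor:criterion}.
\end{proof}

The proof does not require midpoints to be unique, in $X$ or in $Y$.

\begin{remark}[The trace is needed]\label{rem:huygens}
On $L^2(\R^3;\C^2)$ let $D=-i\sum_j\sigma_j\partial_j$, where the $\sigma_j$ are the Pauli matrices,
and put $V_t=e^{itD}$ and $E_t(S)=V_t^*\chi_SV_t$. By Huygens' principle, $V_t$ is convolution with
a distribution supported on the sphere of radius $|t|$. Hence $(E_t)_{t\in\R}$ satisfies
\eqref{eq:qie} for compact sets $S,T$, and by inner regularity for all Borel sets. It is thus a
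quantum isometric embedding of $\R$ into $\R^3$. If its projections commuted, then $V_s^*x_1V_s$ and
$V_t^*x_2V_t$ would commute on Schwartz functions. Differentiating in $s$ and $t$ at $0$ would give
$\sigma_1\sigma_2=\sigma_2\sigma_1$, which is false.
\end{remark}

\section{Quantum isometry groups}\label{sec:groups}

Let $\G$ be a compact quantum group with Hopf $*$-algebra $\mathcal O(\G)$, counit $\varepsilon$,
antipode $\mathsf S$ and Haar state $h$. An \emph{action} on a compact metric space $X$ is a unital
$*$-homomorphism $\alpha\colon C(X)\to C(X)\otimes C(\G)$ such that
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $\alpha(C(X))(1\otimes C(\G))$ has dense
span. It is \emph{faithful} if the elements $\alpha(f)(x)$ generate $C(\G)$. We use two known facts.
\begin{enumerate}
\item[(Q1)] The map $\alpha$ restricts to a counital coaction of $\mathcal O(\G)$ on a dense
$*$-subalgebra of $C(X)$ (Podle\'s \cite{Pod95}).
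\item[(Q2)] If $\alpha$ is faithful, then $\G$ is of Kac type (Huang \cite{Hua16}). Thus $h$ is a
trace, $\mathsf S^2=\id$, and $\mathsf S$ extends boundedly to the reduced algebra $C_r(\G)$.
\end{enumerate}

Fix a faithful action and take $(M,\tau)=(L^\infty(\G),h)$. For $x\in X$ let $\pi_x(f)$ be the image
of $\alpha(f)(x)$ in $C_r(\G)\subseteq M$, and let $E_x$ be the spectral measure of $\pi_x$. Put
$d_x=d(x,\cdot)$. Following \cite{Gos15}, the action is \emph{isometric} if
\begin{equation}\label{eq:goswami}
\pi_x(d_w)=\mathsf S\bigl(\pi_w(d_x)\bigr)\qquad(x,w\in X).
\end{equation}
The \emph{quantum isometry group} of $X$ is a universal object among compact quantum groups acting
faithfully and isometrically.

\begin{lemma}\label{lem:action}
If the action is isometric, then $(E_x)_{x\in X}$ is a tracial quantum isometric embedding of $X$
into itself.
\end{lemma}

\begin{proof}
Fix $x,y\in X$. For a finite Borel partition $(B_i)$ of $X$ and elements $q_i\in C_r(\G)$, the
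vectors $q_iE_y(B_i)$ are orthogonal in $L^2(M)$. Therefore
$\|\sum_iq_iE_y(B_i)\|_2\le\max_i\|q_i\|$, and there is a contraction
\[
\Theta\colon C(X,C_r(\G))\to L^2(M),\qquad \Theta(g\otimes q)=q\,\pi_y(g).
\]
For $K\in C(X\times X)$ and $g\in C(X)$ we claim that
\[
\Theta\bigl(w\mapsto\pi_x(K(\cdot,w))\bigr)=K[x,y],\qquad
\Theta\bigl(w\mapsto\mathsf S(\pi_w(g))\bigr)=g(y)1 .
\]
By continuity it is enough to check both identities on dense subspaces. The first is clear for
elementary tensors. For $g$ in the algebra of (Q1), the left side of the second is, in Sweedler's
notation, $\sum g_{(0)}(y)\,\mathsf S(g_{(2)})g_{(1)}$. This equals $g(y)1$, since $\mathsf S^2=\id$
implies $\sum\mathsf S(q_{(2)})q_{(1)}=\varepsilon(q)1$.

Take $K=d$ and $g=d_x$. By \eqref{eq:goswami} the two arguments of $\Theta$ coincide, so
$d[x,y]=d(x,y)1$. Then \eqref{eq:isom} gives $\int|d-d(x,y)|^2\,d\Pi_{xy}=0$, and
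Lemma~\ref{lem:support} applies.
\end{proof}

\begin{theorem}\label{thm:group}
Let $X$ be a compact non-branching geodesic space, and let $\G$ act faithfully on $X$. Suppose that
the action is isometric, or merely that $(E_x)$ satisfies \eqref{eq:qie}. Then $\G$ is a closed
subgroup of $\Iso(X)$. In particular the quantum isometry group of $X$ exists and equals $\Iso(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:action} and Theorem~\ref{thm:embedding}, the elements $\pi_x(f)$ commute. They
generate $C_r(\G)$, and $\mathcal O(\G)$ embeds in $C_r(\G)$. So $\mathcal O(\G)$ and its completion
$C(\G)$ are commutative, and $\G$ is a compact group acting faithfully on $X$. The measure
$\Pi_{xy}$ is now the law of the image of $(x,y)$ under a Haar-distributed element of $\G$. Since
Haar measure has full support, Lemma~\ref{lem:support} shows that every element of $\G$ preserves
$d(x,y)$. Finally, $\Iso(X)$ is itself a compact group acting faithfully and isometrically, so it is
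universal.
\end{proof}

Combining this with (N1) and (N2) gives the following.

\begin{corollary}\label{cor:curvature}
Every compact Alexandrov space with curvature bounded below, every compact $\RCD(K,N)$ space with
$N<\infty$, and every compact Ricci limit space is quantum rigid.
\end{corollary}

We turn to the notion of quantum isometry defined by the Laplacian, for which \cite{GJ18} is the
result on manifolds. Let $(X,d,\m)$ be a compact $\RCD(K,N)$ space with $N<\infty$. Its heat
semigroup $P_t$ has a positive continuous kernel $p_t$. The two-sided Gaussian estimates of Jiang,
Li and Zhang \cite{JLZ16}, together with the Bishop--Gromov inequality, give Varadhan's formula
\begin{equation}\label{eq:varadhan}
\lim_{t\to0}\bigl(-4t\log p_t(z,w)\bigr)=d(z,w)^2\qquad(z,w\in X).
\end{equation}

\begin{corollary}\label{cor:heat}
Let $\G$ act faithfully on $X$. Suppose that $(\m\otimes\id)\alpha(f)=\m(f)1$ and
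$\alpha(P_tf)=(P_t\otimes\id)\alpha(f)$ for all $f\in C(X)$ and $t>0$. Then $\G$ is a closed
subgroup of $\Iso(X)$.
\end{corollary}

\begin{proof}
For $K\in C(X\times X)$ put $Kf=\int K(\cdot,w)f(w)\,d\m(w)$. Then
\[
\int K[x,y]\,\pi_y(f)\,d\m(y)=\pi_x(Kf).
\]
For elementary tensors $K$ this is the invariance of $\m$, and both sides are continuous in $K$.
For $K=p_t$ the right side equals $\int p_t(x,y)\pi_y(f)\,d\m(y)$ by hypothesis. Fix $x$ and $t$,
and consider the continuous $L^2(M)$-valued function $\Lambda(y)=p_t[x,y]-p_t(x,y)1$. We have shown
that $\int\Lambda(y)F(y)\,d\m(y)=0$ whenever $F(y)=\pi_y(f)q$ with $q\in C_r(\G)$. Such functions
have dense span in $C(X,C_r(\G))$, so the same holds for all continuous scalar functions $F$. Hence
$\Lambda=0$.

By \eqref{eq:isom}, $p_t(z,w)=p_t(x,y)$ for $\Pi_{xy}$-almost every $(z,w)$. Letting $t\to0$ along a
sequence and using \eqref{eq:varadhan}, we find that $\Pi_{xy}$ is concentrated on the pairs at
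distance $d(x,y)$. Lemma~\ref{lem:support}, (N2) and Theorem~\ref{thm:group} finish the proof.
\end{proof}

\section{Assembly of the flip and planar reconstruction}\label{sec:planar}

In this section $X$ and $Y$ are compact metric measure spaces with the same $F$-statistic for every
planar graph $F$, and $X$ is geodesic and non-branching. We write $d$ and $\mu$ for the metric and
the measure of either space.

A \emph{$k$-gadget} is a finite multigraph drawn without crossings in a closed disc, with $k$
terminal vertices in a given cyclic order on the boundary, and with a continuous function
$g_e\colon[0,\infty)\to\R$ on each edge $e$. Integrating $\prod_{e=ij}g_e(d(x_i,x_j))$ over the
non-terminal variables gives a function on $X^k$ and a function on $Y^k$. Let
\[
\Pl_k\subseteq C(X^k,\R)\oplus C(Y^k,\R)
\]
be the closed linear span of these pairs. Filling disjoint discs of a planar diagram with gadgets
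produces a gadget, and the resulting functions depend multilinearly and continuously on the
fillings. The discs may therefore be filled with arbitrary elements of the spaces $\Pl_k$.

Parallel edges can be merged and loops contribute constants, so our hypothesis says that the two
components of every element of $\Pl_0$ are equal. Parallel composition makes $\Pl_2$ a closed unital
algebra, so it is stable under continuous functional calculus. If $K\in\Pl_2$, then $K^2$ has the
same integral over $X^2$ and over $Y^2$. Since the measures have full support,
\begin{equation}\label{eq:transfer}
\text{an element of $\Pl_2$ that vanishes on $X^2$ also vanishes on $Y^2$.}
\end{equation}

We need Laplace's principle in a uniform form. Let $Z$ be $X$ or $Y$, let $A$ be a compact space,
let $\varphi\in C(A\times Z,\R)$, and put $\varphi_0(a)=\min_v\varphi(a,v)$. As $N\to\infty$, the
following hold uniformly in $a\in A$.
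\begin{enumerate}
\item[(L1)] $-N^{-1}\log\int e^{-N\varphi(a,v)}\,d\mu(v)\to\varphi_0(a)$.
\item[(L2)] For each $\delta>0$, the probability measure proportional to
$e^{-N\varphi(a,v)}\,d\mu(v)$ gives mass tending to $1$ to the set
$\{v:\varphi(a,v)\le\varphi_0(a)+\delta\}$.
\end{enumerate}
Both follow from the fact that the sets $\{v:\varphi(a,v)\le\varphi_0(a)+\delta/2\}$ contain balls
of a radius independent of $a$, and so have measure bounded below.

\begin{lemma}\label{lem:Y}
The space $Y$ is non-branching, and any two of its points have a midpoint.
\end{lemma}

\begin{proof}
The support of the $K_4$-statistic is the set of distance matrices of all quadruples of points. As
$K_4$ is planar, this set is the same for $X$ and $Y$. Non-branching is a condition on the
quadruples $(z,w,v,v')$, so it passes to $Y$.

The function
\[
q_N(x,y)=\int e^{-N(d(x,v)^2+d(v,y)^2)}\,d\mu(v)
\]
is strictly positive and lies in $\Pl_2$. By (L1), the function
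$\rho(x,y)=\min_v\bigl(d(x,v)^2+d(v,y)^2\bigr)$ also lies in $\Pl_2$. In any metric space
$d(x,v)^2+d(v,y)^2\ge\frac12d(x,y)^2$, with equality exactly when $v$ is a midpoint of $x$ and $y$.
Hence $\rho-\frac12d^2$ vanishes on $X^2$, and by \eqref{eq:transfer} it vanishes on $Y^2$.
\end{proof}

The following construction is a probabilistic form of the assembly lemma of \cite{Mar26}. It inserts
a midpoint between the two inputs and then recovers each input on the opposite side.

\begin{lemma}[Assembly]\label{lem:assembly}
There are nonnegative functions $L_N\in\Pl_4$, with terminals in the cyclic order $x,y,x',y'$, that
have the following properties in both $X$ and $Y$. For fixed $(x,y)$, the function $L_N(x,y,x',y')$
is a probability density in $(x',y')$. For each $\epsilon>0$, the probability that
$d(x,x')<\epsilon$ and $d(y,y')<\epsilon$ tends to $1$ as $N\to\infty$, uniformly in $(x,y)$.
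\end{lemma}

\begin{proof}
Put
\[
\psi(x,m,v)=\bigl(d(m,v)-d(x,m)\bigr)^2+\bigl(d(x,v)-2d(x,m)\bigr)^2,\qquad
r_N(x,m)=\int e^{-N\psi(x,m,v)}\,d\mu(v).
\]
The function $e^{-N\psi}$ depends continuously on the three sides of a triangle, so it lies in
$\Pl_3$ by the Stone--Weierstrass theorem. Hence $r_N\in\Pl_2$. Being strictly positive, $q_N$ and
$r_N$ are invertible in $\Pl_2$. Define
\[
L_N(x,y,x',y')=\int\frac{e^{-N(d(x,m)^2+d(m,y)^2)}}{q_N(x,y)}\cdot
\frac{e^{-N\psi(x,m,y')}}{r_N(x,m)}\cdot\frac{e^{-N\psi(y,m,x')}}{r_N(y,m)}\,d\mu(m).
\]
Place $m$ at the centre of a disc with $x,y,x',y'$ on the boundary in this order. The three factors
then occupy the sectors $xmy$, $y'mx$ and $ymx'$, so $L_N\in\Pl_4$. The formula describes how to
sample first $m$ and then $y'$ and $x'$, so it is a probability density.

Fix $\delta>0$. By (L2), with probability tending uniformly to $1$, the points $m$, $y'$ and $x'$
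minimize, up to an error $\delta$, the functions
\[
d(x,\cdot)^2+d(\cdot,y)^2,\qquad\psi(x,m,\cdot),\qquad\psi(y,m,\cdot)
\]
respectively. We claim that for small $\delta$ this forces $d(x,x')<\epsilon$ and
$d(y,y')<\epsilon$. If not, compactness yields exact minimizers $m,y',x'$ for some $(x,y)$ with
$(x',y')\ne(x,y)$. Since midpoints exist, $m$ is a midpoint of $x$ and $y$. Then $\psi(x,m,y)=0$,
and so $\psi(x,m,y')=0$. If $x\ne m$, non-branching gives $y'=y$. If $x=m$, then $y'=m=y$. In the
same way $x'=x$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:planar}
There is a measure-preserving isometry of $X$ onto $Y$.
\end{theorem}

\begin{proof}
Let $F$ be any finite graph, not necessarily planar, with a continuous function $g_e$ on each edge.
By Gromov's theorem it is enough to show that
\[
I=\int\prod_{e=ij}g_e\bigl(d(x_i,x_j)\bigr)\prod_id\mu(x_i)
\]
has the same value for $X$ and $Y$.

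Put the vertices of $F$ on a horizontal line, and let one wire rise from each vertex for each
incident edge. By a finite sequence of transpositions of adjacent wires, performed at increasing
heights, bring the two wires of every edge next to each other. Join their upper ends by an edge
carrying $g_e$.

Now replace each crossing by $L_N$. Its terminals $x$ and $y$ are the left and right incoming wires,
and $x'$ and $y'$ are the right and left outgoing wires; this is the cyclic order of
Lemma~\ref{lem:assembly}. Contract each piece of wire to a vertex and integrate over all vertices.
The diagram is planar, so the resulting number $I_N$ is the same for $X$ and $Y$.

In either space $I_N$ is an expectation. One samples the points $x_i$, passes copies of them upwards
through the Markov kernels $L_N$, and evaluates $\prod_eg_e$ at the top. The number of crossings is
fixed, so by Lemma~\ref{lem:assembly} the point carried by each wire at the top converges in
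probability to the point $x_i$ from which the wire started. Thus $I_N\to I$ in both spaces, and the
two values of $I$ agree.
\end{proof}

\begin{remark}
Some hypothesis on $X$ is necessary. There are non-isomorphic graphs that are quantum isomorphic
\cite{AMRSSV19}, and these admit equally many homomorphisms from every planar graph \cite{MR20}. Give
such graphs the uniform measure, and the metric equal to $1$ on edges and $2$ on non-edges. Every
function of the distance is a linear combination of the identity, adjacency and all-ones matrices.
So the integrals $I$ for planar $F$ expand into homomorphism counts from minors of $F$, and all
planar statistics of the two spaces coincide.
\end{remark}

\section{The unit distance graph}\label{sec:unit}

Fix $n\ge2$. A \emph{quantum automorphism} of $U_n$ in the sense of \cite{Voi23} is a family
$(p_{xz})_{x,z\in\R^n}$ of projections on a Hilbert space with two properties. Each row and each
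column consists of pairwise orthogonal projections with strong sum $1$. And $p_{xz}p_{yw}=0$ whenever
exactly one of $|x-y|$ and $|z-w|$ equals $1$. The graph \emph{has no quantum symmetry} if the
entries of every such family commute, so that the irreducible ones are ordinary automorphisms. No
trace is available here, but the rows are atomic, and this serves instead.

Call $r>0$ \emph{preserved} if, for every quantum automorphism,
\[
p_{xz}p_{yw}\ne0\ \text{ and }\ |x-y|=r\quad\Longrightarrow\quad|z-w|=r .
\]
The transpose of a quantum automorphism is again one. So for preserved $r$ and $p_{xz}p_{yw}\ne0$,
the conditions $|x-y|=r$ and $|z-w|=r$ are equivalent. By definition $1$ is preserved.

\begin{lemma}[Atomic capture]\label{lem:atomic}
Let $x,y,m$ be distinct collinear points whose three mutual distances are preserved. Then the rows
of a quantum automorphism indexed by $x$, $y$ and $m$ commute with one another.
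\end{lemma}

\begin{proof}
By symmetry it suffices to show that $P=p_{xz}$ and $Q=p_{yw}$ commute, and we may assume $PQ\ne0$.
Then $|z-w|=|x-y|$, so there is a point $v$ such that $(z,w,v)$ is congruent to $(x,y,m)$. Put
$R=p_{mv}$. In a collinear triple, each point is the only one in $\R^n$ with its distances to the
other two. Inserting the sum of row $m$ between $P$ and $Q$ therefore gives $PQ=PRQ$. In the same
way,
\[
AB=ACB\qquad\text{for every ordering $(A,B,C)$ of $P,Q,R$.}
\]
Hence $ABCB=ACB=AB$, that is, $AB(1-C)B=0$. Then $AB(1-C)BA=0$, and so $AB(1-C)=0$. Thus
$AB=ABC=AC$ for every ordering. In particular $PQ=PR$, $RP=RQ$ and $QR=QP$. The adjoint of the
second identity is $PR=QR$, and therefore $PQ=QP$.
\end{proof}

For $r,s>0$ let $N_{r,s}(x,y)=\{m:|x-m|=r,\ |m-y|=s\}$. Since $n\ge2$, this set is nonempty exactly
when $|r-s|\le|x-y|\le r+s$. It is a singleton exactly when $x\ne y$ and $|x-y|\in\{|r-s|,r+s\}$.

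\begin{lemma}\label{lem:count}
Let $r$ and $s$ be preserved, and let $p_{xz}p_{yw}\ne0$. If $N_{r,s}(x,y)$ is nonempty, so is
$N_{r,s}(z,w)$. If $N_{r,s}(x,y)$ is a singleton, so is $N_{r,s}(z,w)$.
\end{lemma}

\begin{proof}
Put $T=p_{xz}p_{yw}$. For $m\in N_{r,s}(x,y)$, inserting row $m$ gives
\[
T=\sum_{v\in N_{r,s}(z,w)}p_{xz}\,p_{mv}\,p_{yw},
\]
so the index set is nonempty. Suppose that $N_{r,s}(x,y)=\{m\}$. For $v\in N_{r,s}(z,w)$, inserting
column $v$ gives $T=p_{xz}p_{mv}p_{yw}$. Every term of the sum is then equal to $T\ne0$, so there is
exactly one term.
\end{proof}

\begin{theorem}\label{thm:unit}
For $n\ge2$ the graph $U_n$ has no quantum symmetry.
\end{theorem}

\begin{proof}
Throughout, $r$ is a preserved distance and $p_{xz}p_{yw}\ne0$.

\emph{Step 1: $kr$ is preserved for every integer $k\ge1$.} Suppose this holds up to $k$, and let
$|x-y|=(k+1)r$. Then $N_{kr,r}(x,y)$ is a singleton. By Lemma~\ref{lem:count}, $z\ne w$ and $|z-w|$
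is $(k+1)r$ or $(k-1)r$. The second value is excluded: for $k=1$ because $z\ne w$, and for $k\ge2$
because it is preserved.

\emph{Step 2: $\sqrt3\,r$ is preserved.} Let $|x-y|=\sqrt3\,r$. Choose an equilateral triangle $xab$
of side $2r$ in which $y$ is the midpoint of $ab$. By Step~1 and Lemma~\ref{lem:atomic}, the rows
$a$, $b$ and $y$ commute. Inserting rows $a$ and $b$, we find $a',b'$ with
\[
p_{xz}\,p_{aa'}\,p_{bb'}\,p_{yw}\ne0 .
\]
The last three factors may be permuted, so any two of the four factors have nonzero product. It
follows that $za'b'$ is equilateral of side $2r$ and that $|a'-w|=|b'-w|=r$. So $w$ is the midpoint
of $a'b'$, and $|z-w|=\sqrt3\,r$.

\emph{Step 3: $(2-\sqrt3)r$ is preserved.} Let $|x-y|=(2-\sqrt3)r$. The set
$N_{2r,\sqrt3r}(x,y)$ is a singleton, so Lemma~\ref{lem:count} gives $|z-w|=(2\pm\sqrt3)r$. The set
$N_{r,r}(x,y)$ is nonempty, so the same lemma gives $|z-w|\le2r$. Hence $|z-w|=(2-\sqrt3)r$.

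\emph{Step 4: conclusion.} By Steps 1 and 3 the numbers $k(2-\sqrt3)^j$, with $k\ge1$ and $j\ge0$,
are preserved, and they are dense in $(0,\infty)$. Let $x,y$ be arbitrary. For every preserved $r$
with $2r\ge|x-y|$, Lemma~\ref{lem:count} applied to $N_{r,r}$ gives $|z-w|\le2r$. Hence
$|z-w|\le|x-y|$, and passing to the transpose gives equality. Every distance is therefore preserved.
Lemma~\ref{lem:atomic}, applied to two distinct points and their midpoint, now shows that any two
rows commute.
\end{proof}

\section*{Concluding remarks}

\noindent(1) Corollary~\ref{cor:criterion} does not mention geodesics. It applies to any triple of
points for which two of the three completion problems have at most one solution in the target space.

\noindent(2) We have not treated spaces that are only essentially non-branching. The proof of
Lemma~\ref{lem:real} uses uniqueness only on a set of full $\Pi_{ab}$-measure, which suggests a way
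to approach them for measure-preserving actions.

\noindent(3) The proof of Theorem~\ref{thm:planar} uses planar graphs of unbounded size and gives no
rate. It would be interesting to know how large they must be to recover a space with given curvature,
dimension and diameter bounds to a prescribed Gromov--Hausdorff accuracy.

\end{document}
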